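\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=28truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\X}{\mathscr{X}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\tmk}{\tau_{M,\KK}}
\newcommand{\smk}{\sigma_{M,\KK}}
\newcommand{\OLL}{O(\log\log|s|^{-1})}

\begin{document}

\title{Analytic torsion for irreducible holomorphic symplectic fourfolds with involution: a formula for the invariant}
\author{Claude}
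\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Imaike used equivariant analytic torsion to define an invariant of manifolds of $K3^{[2]}$-type with antisymplectic involution. He expressed the complex Hessian of its logarithm through the Hodge bundles of the fixed surface. We compute the contribution of these bundles, and the singularities of the invariant, for every deformation type. For every type whose invariant lattice has rank at least two, we deduce a closed formula, up to a constant factor, in terms of Borcherds products and theta constants.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Holomorphic analytic torsion, defined by Ray and Singer, is a regularized product of eigenvalues of Laplacians. Its variation in families is governed by the theory of Bismut--Gillet--Soul\'e \cite{BGS}, which Bismut \cite{Bi} and Ma \cite{Ma} extended to group actions. With these tools Yoshikawa \cite{Y1} attached a number $\tau_{M_0}(Y,\sigma)$ to each 2-elementary K3 surface of type $M_0$, that is, to each K3 surface $Y$ with an antisymplectic involution $\sigma$ whose invariant lattice is $M_0$. Ma--Yoshikawa \cite{MY} completed its computation for all 75 types. Up to a constant, a power of $\tau_{M_0}$ is the Petersson norm of an explicit Borcherds product times an explicit polynomial in the theta constants of the fixed curve.

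Imaike \cite{I1} constructed an analogous invariant in dimension four. The aim of this paper is to compute it.

\bigskip

We use the notation of \cite{I1}. The deformation type of a manifold $X$ of $K3^{[2]}$-type with antisymplectic involution $\iota$ is a pair $(M,\KK)$. Here $M$ is the invariant lattice of an involution $\iota_M$ of $L_2=L_{K3}\oplus\Z e$, and $\KK$ is a K\"ahler-type chamber of $M$. Put
$$N=M^\perp,\qquad r=\rk M,\qquad t=2r-21 .$$
A \emph{wall class} is a vector $\delta\in L_2$ with $\delta^2=-2$ (a root), or with $\delta^2=-10$ and $(\delta,L_2)=2\Z$. Let $\Omega=\Omega_N^+$ be the period domain, of dimension $21-r$, and let $\omega$ be its Bergman form. Let $\Omega^\circ$ be the complement of the hyperplanes $H_\delta$ of the wall classes $\delta\in N$.

Write $F=X^\iota$. For an invariant Ricci-flat metric of volume one, Imaike's invariant is
$$\tmk(X,\iota)=\tau_\iota(\bar\Omega^1_X)\,\tau(\bar\OO_F)^{-2}\vol(F)^{-2}\vol_{L^2}(H^1(F,\Z)).$$
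By \cite[Theorems 0.1 and 0.2]{I1}, it is a smooth function of the period in $\Omega^\circ$. It is invariant under a subgroup of finite index in $O^+(N)$, and
\begin{equation}\label{e:I}
-dd^c\log\tmk=\frac{(t+1)(t+7)}{8}\,\omega+\smk .
\end{equation}
The form $\smk$ is a combination of Chern forms of the Hodge bundles of $F$.

In \cite{I2}, Imaike showed that $\log\tmk$ has logarithmic singularities with rational coefficients. He also proved that $\tmk$ is proportional to $\tau_{M_0}^{-(t+1)}$ for the natural involution of $Y^{[2]}$, provided $\rk M_0\le17$ and the roots of $M_0^\perp$ form a single orbit. He obtained the same formula for $M_0=\langle2\rangle$ and for the Mukai flop of that example. We remove these hypotheses, and we treat the involutions that are not birational to natural ones.

The answer depends only on $N$. We say that $N$ is of \emph{K3 type} if it is isometric to $N_0=M_0^\perp\subset L_{K3}$ for one of the 75 lattices $M_0$. We then fix such an isometry. By Lemma \ref{l:lat}, the other possibilities are
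$$\Lambda_1,\dots,\Lambda_{11}\qquad\text{and}\qquad\Lambda_7'=U^{\oplus2}\oplus D_4^{\oplus3}.$$
Here $\Lambda_r$ is the 2-elementary lattice of signature $(2,21-r)$, length $r+1$ and parity $1$.

We say that $\Lambda_2,\dots,\Lambda_9$ and $\Lambda'_7$ are of \emph{Prym type}. Such a lattice embeds with index two in $N_0=M_0^\perp$, where $M_0=I_{1,r-2}(2)$ for $\Lambda_r$ and $M_0=U(2)\oplus D_4$ for $\Lambda_7'$. We fix an embedding. A general point of $\Omega$ then determines a K3 surface $(Y,\sigma)$ of type $M_0$, together with a connected \'etale double cover of the non-rational component of $C=Y^\sigma$ (\S\ref{ss:Br}). Let $\Pi_C$ and $\Pi_P$ be the period matrices of this component and of the Prym variety, in the standard bases adapted to the cover. The Schottky--Jung relations \cite{FR,Mu} state that
$$\theta\!\begin{bmatrix}\epsilon\\ \epsilon'\end{bmatrix}\!(\Pi_P)^2=\kappa\;\theta\!\begin{bmatrix}0&\epsilon\\0&\epsilon'\end{bmatrix}\!(\Pi_C)\;\theta\!\begin{bmatrix}0&\epsilon\\1&\epsilon'\end{bmatrix}\!(\Pi_C)$$
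with $\kappa\in\C^*$ independent of the characteristic. By the theta transformation law,
$$\rho=|\kappa|^2\,\frac{\det\operatorname{Im}\Pi_P}{\det\operatorname{Im}\Pi_C}$$
depends only on the cover.

Finally, let $\Phi$ be the Borcherds form of weight $4$ for $\Lambda_{11}=I_{2,10}(2)$. Its divisor is the sum of the root hyperplanes \cite[Example 13.7]{Bo}.

\begin{thm}\label{t:A}
Let $(M,\KK)$ be any deformation type with $r\ge2$. There is a constant $c_{M,\KK}>0$ such that
$$\tmk=c_{M,\KK}\cdot\begin{cases}
\tau_{M_0}^{-(t+1)}&\text{if $N$ is of K3 type},\\[2pt]
(\rho/\tau_{M_0})^{t+1}&\text{if $N$ is of Prym type},\\[2pt]
1&\text{if }N=\Lambda_{10},\\[2pt]
\|\Phi\|&\text{if }N=\Lambda_{11}.
\end{cases}$$
In the second case the identity holds off the root hyperplanes of $N_0$, and it extends to $\Omega^\circ$ by continuity.
\end{thm}

Together with \cite{MY}, this expresses $\tmk$ through Borcherds products and theta constants.

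The only type left out has $r=1$ and $N=\Lambda_1$. Its general member is a double EPW sextic. The next theorem includes it. Define a variation of Hodge structure $V$ of weight one over a dense open subset of $\Omega$ as follows.
\begin{itemize}
\item For K3 type, $V=H^1(C,\Q)$.
\item For Prym type, $V$ is $H^1$ of the Prym variety.
\item For $\Lambda_1$, $V$ is $H^1$ of the canonical \'etale double cover of $F$ \cite{DK}.
\item For $\Lambda_{10}$ and $\Lambda_{11}$, $V=0$.
\end{itemize}
We need $V$ only locally on $\Omega$. Let $\lambda=c_1(V^{1,0},h_{L^2})$.

\begin{thm}\label{t:B}
For every deformation type $(M,\KK)$ the following hold.
\begin{enumerate}
\item[\rm(1)] $\smk=(t+1)\lambda$. Hence $-dd^c\log\tmk=(t+1)\left(\frac{t+7}{8}\,\omega+\lambda\right)$.
\item[\rm(2)] On a test disc $(\Delta,s)$ transversal to $H_\delta$ (Definition \ref{d:test}),
$$\log\tmk=\begin{cases}\frac{t+1}{4}\log|s|^2+\OLL&\text{if }\delta^2=-2,\\[2pt] \OLL&\text{if }\delta^2=-10.\end{cases}$$
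\end{enumerate}
\end{thm}

For $r=1$ these two properties characterize $\tmk$ up to a constant factor among functions invariant under an arithmetic group (Lemma \ref{l:uni}). We do not prove a product expansion in that case. We also do not evaluate the constants $c_{M,\KK}$.

As an application, we remove the assumption $q(F)=p_g(F)=0$ from \cite[Theorem 0.3]{I1} in the range $t>-7$. That assumption can hold only in this range.

\begin{thm}\label{t:C}
Suppose that $t>-7$ and $t\neq-1$. Then $\mathcal M^\circ_{M,\KK}$ contains no complete curve, and every family of type $(M,\KK)$ over a connected compact base is isotrivial.
\end{thm}

In Section 2 we show that the singularity along $H_\delta$ is a characteristic number of a quadric bundle, which we evaluate on products of K3 surfaces. The analytic input is Yoshikawa's formula for the singularity of Quillen metrics \cite{Y3,Y4}, used as in \cite{EFM,I2}. Degenerations of involutions to divisorial contractions were studied in \cite{FMOS}. Section 3 treats the function $\rho$.

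In Section 4 we realize the involutions on moduli spaces of twisted sheaves, as in \cite{CKKM}, and we view $F$ as a moduli space of equivariant sheaves, as in \cite{BO}. We then adapt the decomposition of the diagonal of Ellingsrud--Str\o mme \cite{ES} and Markman \cite{Mk2}. The theorems are proved in Section 5.

\section{Lattices and period domains}

\subsection{Admissible sublattices}

The admissible sublattices were classified in \cite{BCS}. We derive what we need from Nikulin's results \cite[Theorems 3.6.2 and 3.6.3]{N1}. These list the signatures, lengths and parities of even 2-elementary lattices. They also show that an indefinite such lattice $S$ is determined by these data, and that $O(S)\to O(q_S)$ is onto, where $q_S$ is the discriminant form on $A_S=S^\vee/S$.

Write $L_2=v^\perp$ in the even unimodular lattice $\tilde L$ of signature $(4,20)$, with $v^2=2$. Extend $\iota_M$ to $\tilde L$ by fixing $v$. The anti-invariant lattice is still $N$, and the invariant lattice $\tilde M$ has signature $(2,r-1)$. Both are 2-elementary, of the same length $a$. Put
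$$g=(\rk N-a)/2=(23-r-a)/2 .$$
There are two cases:
$$\text{Case A: }(v,\tilde M)=\Z,\qquad\qquad\text{Case B: }\tilde M=\Z v\oplus M.$$
In Case B, let $\varepsilon\in A_N$ be the class glued to $v/2$. Then $q_N(\varepsilon)=-1/2$, so $N$ has parity $1$.

\begin{lem}\label{l:lat}
\begin{enumerate}
\item[\rm(1)] If $N$ is not of K3 type, then either $N=\Lambda_r$ with $r\le11$ and we are in Case B, or $N=\Lambda_7'$ and we are in Case A. The lattices of Prym type have the embeddings described in the introduction.
\item[\rm(2)] In Case A, every isometry of $N$ extends to $L_2$. If moreover $N=M_0^\perp$ is of K3 type, we may assume that $M=M_0\oplus\Z e$.
\item[\rm(3)] In Case B, every isometry of $N$ fixing $\varepsilon$ extends to $L_2$. If $g>0$ or $N=\Lambda_{11}$, we may assume that $M\subset L_{K3}$, so that $e\in N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The lattice $N$ is of K3 type if and only if some even lattice of signature $(1,r-2)$ has the discriminant form of $\tilde M$. By Nikulin's list this fails in exactly two situations: when $a=r+1$, and when $a=r-1$, the parity is $0$ and $r\equiv7\bmod 8$.

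Recall that $a\le23-r$. In the first situation $r\le11$, and $\tilde M(1/2)$ is unimodular with a vector of square one. Hence $\tilde M=I_{2,r-1}(2)$ and $N=\Lambda_r$. In the second situation $r=7$ and $N=\Lambda_7'$.

For Prym type we have $\tilde M\cong U(2)\oplus M_0$. A non-zero isotropic element of $A_{U(2)}$ defines an overlattice of $N$ of index two with the invariants of $M_0^\perp$.

(2) Here $|A_M|=2|A_N|$. Hence $L_2/(M\oplus N)$ is the graph of an embedding $A_N\to A_M$, and $q_M\cong(-q_N)\oplus q_{L_2}$. Also $r\ge2$. Nikulin's theorems, applied to $M$, show that any isometry between the complements of two admissible sublattices in Case A extends to $L_2$. This gives both assertions.

(3) An isometry fixing $\varepsilon$ induces an isometry of $A_M$, which lifts to $M$. This proves the first assertion.

If $g>0$, the length $a-1$ of $M$ is less than $22-r$. Then $M$ embeds primitively in $L_{K3}$ by \cite[Corollary 1.10.2]{N1}. If $N=\Lambda_{11}$, then $M=I_{1,10}(2)$ is one of the 75 lattices. In both cases the embedding $M\subset L_{K3}\subset L_2$ is admissible and belongs to Case B. It is equivalent to the given one, because $N$ is indefinite and so the primitive embedding of $\Z v\oplus M$ in $\tilde L$ is unique.
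\end{proof}

\subsection{Contractions and test discs}

We use the Torelli theorem in the following form \cite{Mk1,Mo}. For a given period, the K\"ahler cones of the marked manifolds in a fixed component of the moduli space are the chambers into which the wall classes of type $(1,1)$ cut the positive cone. A Hodge isometry which sends a K\"ahler class to a K\"ahler class is induced by a unique isomorphism.

\begin{prop}\label{p:con}
Let $X$ be a projective manifold of $K3^{[2]}$-type. Let $X\to\bar X$ be the contraction defined by a facet $\delta^\perp$ of the nef cone, where $\delta$ is a wall class, and let $P$ be the exceptional locus. If $\delta^2=-10$, then $P$ is a plane, contracted to a point. If $\delta^2=-2$, then $P$ is a smooth $\PP^1$-fibration over a K3 surface $\Sigma\subset\bar X$.
\end{prop}

\begin{proof}
For $\delta^2=-10$, see \cite{HT,AV}. Let $\delta^2=-2$. In Picard rank two, the contraction is either a Hilbert--Chow morphism or is described by \cite[Theorem 4.2]{GK}. In general, the deformations of $X$ which keep $\delta$ of type $(1,1)$ induce locally trivial deformations of $\bar X$ \cite[\S4]{BL}. Some of them are projective of Picard rank two. Hence $\bar X$ has transversal $A_1$-singularities along a smooth K3 surface, and its crepant resolution is the blow-up of this surface.
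\end{proof}

Fix a torsion-free subgroup $\Gamma\subset O^+(N)$ of finite index whose elements extend, by the identity on $M$, to isometries of $L_2$ that are trivial modulo $3$. We shrink $\Gamma$ when needed. Call $p\in\Omega$ \emph{generic} if $p^\perp\cap N=0$.

Polarized manifolds of $K3^{[2]}$-type with a level $3$ structure on $H^2$ have a fine moduli space. Its period map is an algebraic open immersion on each component \cite[\S3]{An}, \cite[\S8]{Mk1}. Therefore an irreducible algebraic curve in $\Gamma\backslash\Omega$ through a generic point carries an algebraic family of type $(M,\KK)$ outside finitely many points. The same holds for 2-elementary K3 surfaces.

\begin{dfn}\label{d:test}
Let $\delta\in N_\Q$ with $\delta^2<0$. A \emph{test disc} for $\delta$ is a small disc $(\Delta,s)$ in $\Omega$ which lies over an algebraic curve in $\Gamma\backslash\Omega$ and meets $H_\delta$ transversally at $s=0$, in a point $p$ with $p^\perp\cap N_\Q=\Q\delta$.
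\end{dfn}

\begin{lem}\label{l:uni}
Let $u$ be a $\Gamma$-invariant pluriharmonic function on the complement of finitely many $\Gamma$-orbits of hyperplanes $H_\delta$. Suppose that $u=c_\delta\log|s|^2+\OLL$ on all test discs, with $c_\delta\ge0$. Then $u$ extends to a plurisubharmonic function on $\Omega$, which is pluriharmonic if all $c_\delta$ vanish. If $r\le18$, then $u$ is constant.
\end{lem}

\begin{proof}
Near a general point of the image of $H_\delta$, choose algebraic coordinates $(z,w)$ on $\Gamma\backslash\Omega$ in which this divisor is $z=0$. Then $u=c\log|z|^2+\operatorname{Re}\phi$, where $c$ is a constant and $\phi$ is holomorphic for $z\ne0$.

For very general $w_0$, the disc $w=w_0$ is a test disc, so $\operatorname{Re}\phi=O(\log|z|)$ on it. Hence the negative Laurent coefficients of $\phi$ vanish at $w_0$, and so they vanish identically. It follows that $c=c_\delta$.

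Plurisubharmonic functions on normal spaces extend across analytic subsets of codimension two. This proves the first assertion. If $r\le18$, the Baily--Borel boundary has codimension at least two, and the maximum principle applies.
\end{proof}

\subsection{2-elementary K3 surfaces}

Let $(Y,\sigma)$ be of type $M_0$, where $M_0$ has rank $r_0$ and length $a_0$. By \cite[Theorem 4.2.2]{N2}, the fixed curve $C$ consists of one curve of genus $(22-r_0-a_0)/2$ and $(r_0-a_0)/2$ rational curves. There are two exceptions, both of parity $0$. For $(r_0,a_0)=(10,10)$ the curve is empty, and for $(10,8)$ it consists of two elliptic curves. In all cases $\chi(C)=2r_0-20$, and $q(Y/\sigma)=p_g(Y/\sigma)=0$.

For an invariant Ricci-flat metric, Yoshikawa's invariant is
$$\tau_{M_0}=\vol(Y)^{(14-r_0)/4}\,\tau_\sigma(\bar\OO_Y)\vol(C)\,\tau(\bar\OO_C).$$
Let $\lambda_C$ be the first Chern form of $H^{1,0}(C)$.

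\begin{thm}[{\cite{Y1}, \cite[\S5]{Y2}}]\label{t:Y}
Off the root hyperplanes of $M_0^\perp$,
$$dd^c\log\tau_{M_0}=\frac{r_0-6}{4}\,\omega+\lambda_C .$$
On a test disc for a root, $\log\tau_{M_0}=-\frac14\log|s|^2+\OLL$.
\end{thm}

\section{The singularity of the invariant}

We shall often use the following remark. Two flat polarizations of a variation of Hodge structure differ by a flat automorphism. Hence the metrics that they induce on the determinant of a Hodge bundle differ by a constant factor.

\subsection{One-parameter degenerations}

In this subsection $X$ is any projective fourfold with trivial canonical bundle, and $\iota$ is an involution whose fixed locus $F$ is empty or of pure dimension two. Given an invariant K\"ahler form $\omega_X$ and a holomorphic volume form $\vartheta$, set
$$\varphi=\frac{\|\vartheta\|_{L^2}^2}{\vartheta\wedge\bar\vartheta}\,\frac{\omega_X^4/4!}{\vol(X)},\qquad
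\Theta=c_1(F)^2-8c_2(F)-c_1(X)^2|_F+3c_2(X)|_F ,$$
where the $c_i$ are Chern forms. Define
$$T(X)=\log\tau_\iota(\bar\Omega^1_X)-2\log\tau(\bar\OO_F)-\frac1{48}\int_F(\log\varphi)\,\Theta .$$
The last term vanishes for Ricci-flat metrics. Its sign is the one dictated by \cite[Proposition 3.6]{I1}.

\begin{lem}\label{l:T}
The number $T(X)$ depends only on $(X,\iota)$ and the K\"ahler class. In a family of type $(M,\KK)$ with locally constant K\"ahler class, $T-\log\tmk$ is locally constant.
\end{lem}

\begin{proof}
We follow \cite[Theorem 3.14]{I1}. Join two cohomologous K\"ahler forms by a family of convex combinations parametrized by $\PP^1$. All $L^2$-metrics are constant in this family, and the relative first Chern form is $-dd^c\log\varphi$. The identity of relative characteristic forms
$$[Td_\iota(TX)\,ch_\iota(\Omega^1_X)]^{(3,3)}=2[Td(TF)]^{(3,3)}+\tfrac1{48}c_1(TX)\,\Theta$$
in \cite[Lemma 3.4]{I1} uses only that both eigenbundles of $TX|_F$ have rank two. The curvature formula \cite{BGS,Ma} therefore gives $dd^cT=0$ on $\PP^1$, so $T$ is constant.

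For the second assertion, compute $T$ with Ricci-flat metrics. The volume factors in $\tmk$ depend only on the K\"ahler class.
\end{proof}

By a \emph{degeneration} we mean an $\iota$-invariant morphism $f:\X\to B$ from a smooth projective fivefold with involution onto a smooth curve, together with a coordinate disc $(\Delta,s)\subset B$ such that the fibres $X_s$, $s\ne0$, are as above. We give $\X$ an invariant K\"ahler metric with rational class, and we work over $\Delta$. We use the following notation.
\begin{itemize}
\item $\F$ is the union of the components of $\X^\iota$ that dominate $B$. The other components form a set $\F_v$, which lies in the critical locus of $f$.
\item $\vartheta$ is a meromorphic section of $K_{\X/B}$ whose divisor is supported on $X_0$.
\item $\mathbf e_\pm$ generate the determinants of the eigenparts $(Rf_*\Omega^1_{\X/B})_\pm$, and $\mathbf e_F$ generates $\det Rf_*\OO_\F$. We put $\|\mathbf e\|=\|\mathbf e_+\|/\|\mathbf e_-\|$.
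\item $\nu:\hat\X\to\X$ is an equivariant modification, an isomorphism off the critical locus, on which $df$ spans a line subbundle $\OO(\hat E)\subset\nu^*\Omega^1_\X$. The proper transform of $\F$ is $\hat\F$.
\end{itemize}

\begin{lem}\label{l:gen}
As $s\to0$,
$$T(X_s)=\beta\log|s|^2-\log\|\mathbf e\|^2_{L^2}+2\log\|\mathbf e_F\|^2_{L^2}-\frac{\int_F\Theta}{48}\log\|\vartheta\|^2_{L^2}+O(1).$$
Here $\beta$ is a sum of integrals over $\hat E\cdot\hat\F$, $\nu^*\operatorname{div}(\vartheta)\cdot\hat\F$ and $\F_v$. The integrands are universal polynomials in $[\hat E]$ and the Chern classes of the eigenbundles of $T\X$. In particular, $T(X_s)=O(\log|s|)$.
\end{lem}

\begin{proof}
Put $H=\OO(-\hat E)$, and let $\xi$ be an equivariant hermitian vector bundle on $\X$. By Yoshikawa's theorem (\cite[\S3]{Y4}, \cite[Appendix]{I2}, and \cite{Y3} without group action), the logarithm of the squared equivariant Quillen norm of a generator of the determinant of $Rf_*\xi$ is $\alpha\log|s|^2+O(1)$, where
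$$\alpha=\int_{\hat E\cdot\hat\F}\frac{1-Td(H)^{-1}}{c_1(H)}\,\nu^*\{Td_\iota(T\X)ch_\iota(\xi)\}-\int_{\F_v}Td_\iota(T\X)ch_\iota(\xi).$$
Apply this to $\Omega^1_\X$ and $f^*\Omega^1_B$, and, without group action, to $\OO_\F$.

Next apply the anomaly formula \cite[Theorem 2.5]{Bi} to
$$0\to\OO_{X_s}\xrightarrow{df}\Omega^1_\X|_{X_s}\to\Omega^1_{X_s}\to0 .$$
The hermitian bundles $\Omega^1_{X_s}$ are restrictions of the smooth hermitian bundle $\hat\Omega=\nu^*\Omega^1_\X/\OO(\hat E)$. So the anomaly is the sum of a bounded function and
$$\int_{F_s}\log|df|^2\;Td_\iota(\hat\Omega^\vee)\,\frac{1-e^{-c_1(H)}}{c_1(H)};$$
compare \cite[\S1.2]{I2}. Moreover, up to an additive constant,
$$\log\varphi=\log\|\vartheta\|^2_{L^2}-\log|\vartheta\wedge df|^2+\log|df|^2 .$$

Suppose that $\zeta$ is a meromorphic section of a hermitian line bundle with divisor over $0$, and that $\psi$ is a smooth closed form on $\hat\F$. By \cite[\S4]{Y3},
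$$\int_{F_s}\log|\zeta|^2\,\psi=\Bigl(\int_{\operatorname{div}(\zeta)\cdot\hat\F}\psi\Bigr)\log|s|^2+O(1).$$
Taking $\zeta=df$ and $\zeta=\vartheta\wedge df$ gives the formula. The last assertion holds because Hodge metrics have moderate growth \cite{Sc}.
\end{proof}

\begin{prop}\label{p:two}
Suppose that $X_0=D_1+D_2$, where $D_1$ and $D_2$ are smooth, $\iota$-invariant and meet transversally along $D$. Suppose that $\operatorname{div}(\vartheta)=mD_2$ with $m\ge0$. Then
$$T(X_s)=c\log|s|^2+\OLL .$$
The number $c$ is a sum of integrals over the components of $D_2^\iota$ and $D^\iota$ of polynomials in $[D]$ and the Chern classes of the eigenbundles of $TD_2$. The polynomials depend only on $m$ and on the eigenvalues of $\iota$ on $TD_2$ and $\OO(D)$ along the component.
\end{prop}

\begin{proof}
Near a point of $D^\iota$ we have $f=xy$, and $\iota$ acts on $(x,y)$ by a common sign. If the sign is $-1$, the fixed component lies in $D$. If it is $+1$, then $f=xy$ on the fixed component. Thus both $\X$ and $\F$ are semistable over $\Delta$.

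The higher direct images of the relative logarithmic forms are therefore the graded pieces of the canonical extensions, and the monodromy is unipotent \cite{St}. By Schmid's norm estimates, generators of the determinants of their eigenparts have $\log\|\cdot\|_{L^2}=\OLL$; see \cite{Sc,EFM}. This applies to $\mathbf e_F$ and $\vartheta$. The exact sequence
$$0\to\Omega^1_{\X/B}\to\Omega^1_{\X/B}(\log X_0)\to\OO_D\to0$$
shows that $\mathbf e$ contributes to $c$, up to sign, the holomorphic Lefschetz number of $\OO_D$. This has the stated form by the fixed point formula.

To compute $\beta$, take for $\nu$ the blow-up of $D$. We have equivariant isomorphisms $\OO(D_1)|_{D_2}\cong\OO(D)$ and $\OO(D_2)|_{D_2}\cong\OO(-D)$. Hence $T\X|_{D_2}=TD_2+\OO(-D)$ in equivariant K-theory, and $\hat E=\PP(\OO_D(D)\oplus\OO_D(-D))$. So the integrals in Lemma \ref{l:gen} push forward to integrals of the stated form.
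\end{proof}

\subsection{Degenerations along the discriminant}

\begin{lem}\label{l:model}
Let $\Delta$ be a test disc for a wall class $\delta\in N$. Put $m=1$ if $\delta^2=-2$, and $m=2$ otherwise. A family of type $(M,\KK)$ over $\Delta\setminus\{0\}$ with these periods extends to a degeneration as in Proposition \ref{p:two}, with the following properties.
\begin{enumerate}
\item[\rm(1)] The pair $(D_2,D)$ is an equivariant fibre bundle over a manifold $\Sigma$. Its fibre is $\PP^m\times(\PP^m)^\vee$ with the incidence divisor. Over a fixed point of $\Sigma$, the involution exchanges the two factors.
\item[\rm(2)] If $m=2$, then $\Sigma$ is a point.
\item[\rm(3)] If $m=1$, then $D_1$ is of $K3^{[2]}$-type and $\iota$ acts on $H^2(D_1)$ by $s_\delta\iota_M$, where $s_\delta$ is the reflection. Moreover $(\Sigma,\iota)$ is a 2-elementary K3 surface with $\chi(\Sigma^\iota)=t+1$.
\end{enumerate}
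\end{lem}

\begin{proof}
\textbf{Step 1.} Let $p$ be the centre of $\Delta$. Every wall class in $p^\perp$ other than $\pm\delta$ projects to a non-zero vector of $M^\vee$ of square at least $-10$. These vectors define a locally finite arrangement in the positive cone. So we can choose $h\in\KK\cap M$ orthogonal to none of them.

Let $X'$ be the marked manifold of period $p$ on which $h-\epsilon\delta$ is K\"ahler for small $\epsilon>0$. Let $\X'\to\Delta$ be its deformation with the given periods. The class $h$ lies in the interior of the facet $\delta^\perp$ of the nef cone of $X'$, and it defines a line bundle on $\X'$. By the base point free theorem and Kawamata--Viehweg vanishing, this bundle is relatively semiample. Let $\pi:\X'\to\bar\X$ be the contraction that it defines.

For small $s\neq0$, no wall class of type $(1,1)$ is orthogonal to $h$, so $h$ is ample on the fibre. Thus $\iota_M$ is induced by an involution of type $(M,\KK)$ of that fibre. The exceptional locus of $\pi$ is the $\PP^m$-fibration $P\to\Sigma$ of Proposition \ref{p:con}.

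The graphs of these involutions form a component of the relative Hilbert scheme of $\bar\X\times_\Delta\bar\X$ over the punctured disc. By properness, they define a bimeromorphic involution $\iota$ of $\X'$. It is an isomorphism in codimension one because $K_{\X'}$ is trivial. Since it preserves $h$, it acts biregularly on $\bar\X$.

\textbf{Step 2.} We use an argument from \cite{Hu}. On a fibre $\PP^m$ of $P$, the normal bundle of $P$ in $\X'$ is an extension of $\OO$ by $\Omega^1_{\PP^m}$. The extension class is the restriction of the Kodaira--Spencer class, viewed in $H^{1,1}(X')$. It is non-zero because $\Delta$ is transversal to $H_\delta$. Hence the normal bundle on the fibre is $\OO(-1)^{\oplus(m+1)}$.

Let $\X$ be the blow-up of $\X'$ along $P$, with exceptional divisor $D_2$, and let $D_1$ be the proper transform of $X'$. Then $K_\X=mD_2$, and $(D_2,D)\to\Sigma$ has the stated fibres.

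Let $I$ be the ideal of $P$. The sheaves $R^1\pi_*(I^j/I^{j+1})$ vanish, so $R^1\pi_*I^2=0$ by the theorem on formal functions. It follows that $\pi_*I$ generates $I$. Also $-D_2$ is ample over $\bar\X$. Thus $\X$ is the normalized blow-up of $\bar\X$ along its singular locus $\Sigma$. So $\iota$ lifts to $\X$, and $\X$ is projective over $\Delta$.

Glue $\X$ to the algebraic family, polarized by $h$, over the curve that contains $\Delta$. Complete and resolve equivariantly over the remaining points. The result is a degeneration.

\textbf{Step 3.} Over $\Delta$ we have $H^2(\X,\Z)=L_2\oplus\Z[D_2]$. The class $\delta+\iota^*\delta$ vanishes on $X_s$, so it is a multiple of $[D_2]$. On a fibre of $D_2$, the class $[D_2]$ has bidegree $(-1,-1)$, and $\delta$ has bidegree $(d,0)$ with $d\ne0$. Hence $\iota$ exchanges the factors of an invariant fibre.

Let $m=1$. Then $D_1=X'$ and $D=P$. The involution fixes $[P]\in\Q\delta$. By specialization it acts on $H^2(\bar X_0,\Q)=\delta^\perp$ as $\iota_M$.

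For $x,y\in\delta^\perp$, the Fujiki relation gives $\int_{X'}x\,y\,\delta\,\delta=-2(x,y)$. So the restriction $H^2(\bar X_0,\Q)\to H^2(\Sigma,\Q)$ is injective, and both spaces have dimension $22$. Therefore $\iota$ is antisymplectic on $\Sigma$, with trace $\operatorname{Tr}(\iota_M)+1=t-1$ on $H^2(\Sigma)$. The Lefschetz formula gives $\chi(\Sigma^\iota)=t+1$.
\end{proof}

For $m=1$ the fibre of $(D_2,D)$ is the quadric
\begin{equation}\label{e:Q}
z_1^2+z_2^2+z_3^2=z_0^2
\end{equation}
with the conic $z_0=0$. The automorphism group of this pair is $O(3,\C)$. An involution which exchanges the rulings is either a reflection or $-1$. A reflection fixes a conic which meets $D$ in two points, and $-1$ fixes only $D$.

The same construction applies to 2-elementary K3 surfaces and a root of $M_0^\perp$, with $\Sigma$ a point. There both kinds of involution occur. A reflection occurs when the branch sextic of a double plane acquires a node. The involution $-1$ occurs for Enriques involutions, since the nearby fibres have no fixed points.

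\begin{prop}\label{p:wall}
There is a constant $c_*$, independent of $(M,\KK)$, such that on every test disc for a wall class $\delta\in N$,
$$\log\tmk=c_\delta\log|s|^2+\OLL,\qquad c_\delta=\begin{cases}(t+1)/4&\text{if }\delta^2=-2,\\ c_*&\text{if }\delta^2=-10.\end{cases}$$
\end{prop}

\begin{proof}
We apply Proposition \ref{p:two} to the degeneration of Lemma \ref{l:model}.

Let $m=2$. The involution of $D_2$ is given by a non-degenerate bilinear form on $\C^3$ which is symmetric or alternating. It is symmetric because $3$ is odd. So the triple $(D_2,D,\iota)$ is unique up to isomorphism, and $c_\delta$ is a universal constant.

Let $m=1$, and let $C_i$ be a component of $\Sigma^\iota$. The eigenbundles of $T\Sigma|_{C_i}$ are $TC_i$ and its dual. Over $C_i$, the structure group of $(D_2,D)$ reduces to the centralizer $G_i$ of the involution, which is $O(2,\C)\times O(1,\C)$ or $O(3,\C)$. The fixed loci, the eigenbundles of the vertical tangent bundle and $\OO(D)$ are all associated with this principal bundle.

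Integration along the fibres expresses the contribution of $C_i$ as the degree of a universal combination of $c_1(C_i)$ and a class from $H^2(BG_i,\Q)$. This group is zero. Consequently
$$c_\delta=c'\chi(C')+c''\chi(C''),$$
where $C'$ and $C''$ are the parts of $\Sigma^\iota$ over which $\iota$ is a reflection and $-1$ respectively. The constants $c'$ and $c''$ are the same for all degenerations with this shape of $(D_2,D,\iota)$.

To find them, take a degeneration $Y_s$ of 2-elementary K3 surfaces of either kind. Multiply it by a fixed 2-elementary K3 surface $Y_1$ whose fixed curve $C_1$ has $\chi(C_1)\neq0$. The product has the shape just considered, with $\Sigma=Y_1$.

By Lemma \ref{l:T} we may compute $T(Y_s\times Y_1)$ with a product of Ricci-flat metrics. If $L$ denotes the holomorphic Lefschetz number, then
$$\log\tau_\iota(\xi\boxtimes\xi_1)=L(\xi_1)\log\tau_\sigma(\xi)+L(\xi)\log\tau_\sigma(\xi_1).$$
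We have $L(\OO_{Y_s})=L(\OO_{Y_1})=0$, $L(\Omega^1_{Y_1})=-\chi(C_1)$ and $2\chi(\OO_{C_1})=\chi(C_1)$. Hence
\begin{equation}\label{e:prod}
T(Y_s\times Y_1)=-\chi(C_1)\log\tau_{M_0}(Y_s)+\text{constant}.
\end{equation}
Theorem \ref{t:Y} now gives $c'=c''=1/4$. So $c_\delta=\chi(\Sigma^\iota)/4=(t+1)/4$.
\end{proof}

\subsection{Change of the K\"ahler-type chamber}

\begin{prop}\label{p:flop}
Let $\KK$ and $\KK'$ be chambers in the same component of the positive cone of $M$. At a generic period, the non-rational components of the two fixed loci correspond birationally. Moreover $\smk=\sigma_{M,\KK'}$, and $\tmk/\tau_{M,\KK'}$ is constant.
\end{prop}

\begin{proof}
We may assume that the chambers are adjacent along $\delta^\perp$, for a wall class $\delta\in M$. If $\delta^2=-2$, then $s_\delta$ exchanges them and acts trivially on $N$, so only the marking changes.

Let $\delta^2=-10$. At a generic period, Proposition \ref{p:con} shows that $X$ and $X'$ are the two small resolutions of a variety $\bar X$ with one singular point. They are related by the Mukai flop of an invariant plane. This gives the first assertion.

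For a locally constant K\"ahler class, the definition of $\smk$ in \cite{I1} reads
\begin{equation}\label{e:sigma}
\smk=2c_1(H^{1,0}(F),h_{L^2})-2c_1(H^{2,0}(F),h_{L^2}).
\end{equation}
Hence $\smk=\sigma_{M,\KK'}$, and $u=\log(\tmk/\tau_{M,\KK'})$ is pluriharmonic by \eqref{e:I}. It now suffices to show that $u$ is bounded near every puncture of every irreducible algebraic curve through a generic point. We may pass to a finite cover $B$ of the curve. Let $K=\C(B)$, and let $s\in K$ be a uniformizer at the puncture.

\textbf{Step 1.} We construct two models which agree near their critical loci. Embed the generic fibre $\bar X_K$ equivariantly in $\PP^n_K$, with the singular point at the origin of an invariant affine chart. The tangent cone there is the cone $\mathcal N$ over the flag threefold $\mathrm{Fl}\subset\PP^7$. After a finite extension of $K$ and a linear change of coordinates, both $\mathcal N\subset\mathbb A^n$ and the involution are defined over $\C$.

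Choose equations of $\bar X_K$ whose initial forms have constant coefficients and generate the ideal of $\mathcal N$. Substitute $z=s^kz'$ with $k\gg0$, and divide by powers of $s$. Each equation becomes its initial form plus $s$ times terms of higher degree, with coefficients regular at $s=0$.

Let $\bar\X$ be the closure of $\bar X_K$ in $\PP^n\times B$ in these coordinates. The affine part of its central fibre is a four-dimensional closed subscheme of the integral scheme $\mathcal N$, so it equals $\mathcal N$. Likewise the normal cone of the zero section over $\Delta$ is $\mathcal N\times\Delta$.

The blow-up of the zero section is therefore smooth over $\Delta$ near the exceptional divisor $E=\mathrm{Fl}\times\Delta$, whose normal bundle is $\OO(-1,-1)$. Resolve the remaining singularities equivariantly, and call the result $\tilde\X$. Contracting $E$ along its two rulings gives models $\X$ and $\X'$ of $X_K$ and $X'_K$. They are projective near $0$, because the closure of a divisor of class $\pm\delta$ is ample on the resulting planes. After modification over other points of $B$, they are degenerations. Over $\Delta$ they differ by the flop of a family of planes $\mathscr P$ along which $f$ is smooth.

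\textbf{Step 2.} Multiply $\vartheta$ by a power of $s$ so that its divisor misses $\mathscr P$. Then the number $\beta$ of Lemma \ref{l:gen} is the same for $\X$ and $\X'$, and so is $\|\vartheta\|_{L^2}$. Apart from families of planes, the components of $\F$ and $\F'$ are birational smooth threefolds. They have the same sheaves $R^qf_*\OO$, so $\log\|\mathbf e_F\|_{L^2}$ changes by $O(1)$.

For the blow-up $b:\tilde\X\to\X$, we have $b_*\Omega^1_{\tilde\X/B}=\Omega^1_{\X/B}$ and $R^1b_*\Omega^1_{\tilde\X/B}=\OO_{\mathscr P}\cdot[E]$, and the higher direct images vanish. So $\mathbf e_\pm$ and the flat class $[E]$ give generators $\tilde{\mathbf e}_\pm$ for $\tilde\X$. Since $b^*$ is an injective morphism of variations of Hodge structure,
$$\log\|\mathbf e\|_{L^2}=\log\|\tilde{\mathbf e}\|_{L^2}+O(1).$$
The same holds for $\X'$. Lemmas \ref{l:T} and \ref{l:gen} now give $u=O(1)$.
\end{proof}

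\section{Twisted K3 surfaces and Prym varieties}

In this section $N\subset N_0$ is of Prym type, $(Y,\sigma)$ is a marked K3 surface of type $M_0$, and $G=\langle\sigma\rangle$. The non-rational component of $C$ has genus $g+1\ge3$.

\subsection{Equivariant Brauer classes}\label{ss:Br}

We have $N^\vee=N_0^\vee+\Z\frac x2$ for some $x$, and $x\in N$ because $N$ is 2-elementary. Thus
$$N=\{y\in N_0\,;\,(x,y)\in2\Z\},\qquad x\notin2N_0^\vee .$$
Since $\sigma$ has a fixed point, the spectral sequence for equivariant cohomology gives
$$H^3_G(Y,\Z)\cong H^1(G,H^2(Y,\Z))=N_0/2N_0^\vee .$$
Consider the restriction to $H^3_G(C,\Z)=H^1(C,\Z/2)$. Its kernel is the image of $H^3(Y/\sigma,C;\Z)$, and this map factors through $H^3(Y/\sigma,\Z)=0$. Hence $x$ restricts to a non-zero class $\eta\in H^1(C,\Z/2)$. The corresponding double cover $\tilde C\to C$ is the one used in the introduction. For double planes this correspondence goes back to van Geemen \cite{vG}.

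\begin{lem}\label{l:Az}
There is a $G$-equivariant Azumaya algebra $\A$ on $Y$ with the following properties.
\begin{enumerate}
\item[\rm(1)] If $NS(Y)=M_0$, the Brauer class of $\A$, viewed as a homomorphism $N_0\to\Q/\Z$, has kernel $N$.
\item[\rm(2)] The cover $\tilde C$ parametrizes the elements $j$ of the fibres of $\A|_C$ such that $j^2=1$ and $\sigma$ acts on the fibre as conjugation by $j$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $H^i_G(Y,\OO_Y)=0$ for $i=2,3$, so $H^2_G(Y,\OO_Y^*)=H^3_G(Y,\Z)$. Thus $x$ is a Brauer class of order two on the stack $[Y/G]$. Push forward a twisted vector bundle along the finite \'etale map $Y\to[Y/G]$, and let $\A$ be the endomorphism algebra of the result.

On $Y$, the class is given by a $B$-field $b\in\frac12H^2(Y,\Z)$ with $b-\sigma^*b\equiv x \bmod 2N_0^\vee$. For $y\in N_0$ we get $(b,y)\equiv(x,y)/2 \bmod\Z$. This proves (1).

The restriction of the class to $C\times BG$ is the $\mu_2$-torsor of linearizations of a local simple module of $\A|_C$. These linearizations are the elements $j$, which proves (2).
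\end{proof}

\subsection{The Schottky--Jung constant}

\begin{prop}\label{p:rho}
Off the root hyperplanes of $N_0$ we have $-dd^c\log\rho=\lambda-\lambda_C$. On a test disc for a root $\delta\in N_0$,
$$\log\rho=\begin{cases}\OLL&\text{if }\delta\in N,\\ -\frac14\log|s|^2+\OLL&\text{if }\delta\notin N.\end{cases}$$
\end{prop}

\begin{proof}
The first assertion holds because $\kappa$ is holomorphic and nowhere zero. It is valid on the whole moduli space $\mathcal R_{g+1}$ of \'etale double covers.

On the compactification of $\mathcal R_{g+1}$, the Hodge classes satisfy $\lambda-\lambda_C=-\frac14\delta_0^{\rm ram}$ \cite[Proposition 4.1]{FL}. Here $\delta_0^{\rm ram}$ is the divisor of irreducible nodal curves for which $\eta$ is non-zero on the vanishing cycle. A family with local equation $z_1z_2=s^2$ at the node meets it with multiplicity one.

Choose a rational section $\zeta$ of $n(\lambda-\lambda_C)$ with divisor $-\frac n4\delta_0^{\rm ram}$. Then $\log\rho-\frac1n\log\|\zeta\|^2$ is pluriharmonic on $\mathcal R_{g+1}$. It is constant, because for $g+1\ge3$ the normalization of the Satake compactification in $\mathcal R_{g+1}$ has boundary of codimension at least two. The logarithms of the Hodge norms of local generators are $\OLL$. It remains to find the limit of $(C,\eta)$ along the test disc.

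We use the K3 version of Lemma \ref{l:model}. The anti-invariant lattice of $D_1$ is $N_0\cap\delta^\perp$.

Suppose that $(\delta,N_0)=2\Z$. Then $\delta\in N$. The length of the anti-invariant lattice drops by one, so $D_1^\sigma$ contains a curve of genus $g+1$. The stable limit is smooth, and $\log\rho$ is bounded.

Suppose that $(\delta,N_0)=\Z$. The length increases by one, so the genus drops to $g$. Hence $\sigma$ acts on \eqref{e:Q} as a reflection, and the fixed conic joins two points of the curve of genus $g$. The stable limit is irreducible, with one node of local equation $z_1z_2=s^2$.

The real points of the affine quadric \eqref{e:Q} deform to a $\sigma$-invariant sphere $S^2\subset Y_s$ of class $\pm\delta$. The involution acts on this sphere as a reflection, and its fixed circle $\gamma$ is the vanishing cycle of $C$. Both maps
$$\Z/2=H^1(G,H^2(S^2,\Z))\longleftarrow H^3_G(S^2,\Z)\longrightarrow H^1(\gamma,\Z/2)$$
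are isomorphisms, by the argument of \S\ref{ss:Br}. Restricting $x$ to $S^2$ gives $\eta(\gamma)\equiv(x,\delta)\bmod2$. So the limit lies on $\delta_0^{\rm ram}$ exactly when $\delta\notin N$.
\end{proof}

\section{The Hodge structure of the fixed locus}

\subsection{Moduli spaces of equivariant sheaves}

In this subsection $N$ is of K3 type or of Prym type. For K3 type we put $\A=\OO_Y$ and $\tilde C=C\sqcup C$. In both cases $V$ is the anti-invariant part of $H^1(\tilde C,\Q)$.

\begin{prop}\label{p:diag}
Let $(X,\iota)$ be of type $(M,\KK)$ with generic period, and let $Z$ be a component of $X^\iota$. Then $H^1(Z,\Q)$ is isomorphic to a Hodge substructure of $V$. The transcendental part of $H^2(Z,\Q)$ is isomorphic to a Hodge substructure of $\bigwedge^2V$.
\end{prop}

\begin{proof}
\textbf{Step 1.} Let $(Y,\sigma)$ have the same period. The twisted Mukai lattice of $(Y,\A)$ is even unimodular of signature $(4,20)$. Its transcendental lattice is $N$, by Lemma \ref{l:Az}. Since $\tilde M$ is indefinite, the identity of $N$ extends to an isometry of this lattice with $\tilde L$. Then $v$ becomes an algebraic Mukai vector.

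The isometries of $\tilde M$ that act trivially on $A_{\tilde M}$ include $-1$, and they act irreducibly on $\tilde M_\Q$ by Borel density. So we may assume that $v$ has positive rank.

By Yoshioka \cite[Theorems 3.16 and 3.19]{Yo}, for a general polarization the moduli space of stable $\A$-modules with Mukai vector $v$ is a projective manifold of $K3^{[2]}$-type. The Mukai map identifies its second cohomology with $v^\perp=L_2$, as a lattice and as a Hodge structure.

The involution $\sigma^*$ fixes all algebraic classes on $Y$, so it acts on this moduli space. By naturality of the Mukai map, it induces $\iota_M$. By Proposition \ref{p:flop}, we may assume that $(X,\iota)$ is this moduli space.

\textbf{Step 2.} Each module in $Z$ has two $G$-linearizations, which differ by the sign character. They form an \'etale double cover of $Z$. Let $\tilde Z$ be a connected component of it. Let $p:Z'\to\tilde Z$ be the Brauer--Severi variety with fibres $\PP(H^0(E(n))^G)$, where $n\gg0$. On $Z'\times Y$ there is a family $\mathcal E$ of equivariant $\A$-modules.

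Let $\mathcal E_1$ and $\mathcal E_2$ be its two pull-backs to $Z'\times Z'\times Y$. On $Z'\times Z'$ consider
$$\mathcal W=R\,\mathrm{pr}_*R\mathcal Hom_\A(\mathcal E_1,\mathcal E_2).$$
Its invariant part is represented by a complex of vector bundles $W^0\to W^1\to W^2$.

Let $\mathbf D_+\subset Z'\times Z'$ be the locus where $E_1\cong E_2$ equivariantly, and $\mathbf D_-$ the locus where $E_1\cong E_2\otimes\mathrm{sgn}$. They are disjoint. Each is irreducible of codimension two, except that $\mathbf D_-$ may be empty.

By stability, $\operatorname{Hom}(E_1,E_2)^G$ is non-zero exactly on $\mathbf D_+$. Since $K_Y\cong\OO_Y\otimes\mathrm{sgn}$, Serre duality shows that $\operatorname{Ext}^2(E_1,E_2)^G$ is non-zero exactly on $\mathbf D_-$. On $\mathbf D_+$, the space $\operatorname{Ext}^1(E_1,E_2)^G$ is a tangent plane of $Z$. So the class $W=W^1-W^0-W^2$ has rank one.

Let $\mathcal H^i$ be the cohomology sheaves of the complex. Then $\mathcal H^0=0$, and $\mathcal H^2$ is supported on $\mathbf D_-$. The sheaf $\mathcal H^1$ is invertible off $\mathbf D_\pm$, and it is the quotient of a reflexive sheaf by a locally free subsheaf. Hence it is torsion-free. So it is a line bundle times the ideal of a subscheme supported in $\mathbf D_+\cup\mathbf D_-$. This subscheme contains $\mathbf D_+$, where the fibres of $\mathcal H^1$ have dimension two. Therefore
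$$c_2(W)=n_+[\mathbf D_+]+n_-[\mathbf D_-],\qquad n_+>0,\quad n_-\ge0 .$$

As a correspondence, this class acts by $p^*(n_++n_-\,\mathrm{sgn}^*)p_*$, the second term being absent if $\mathbf D_-$ is empty. Since $p_*$ is onto, the image contains the pull-back of $H^*(Z,\Q)$.

\textbf{Step 3.} We have $ch(W)=-\frac12(ch(\mathcal W)+ch_\sigma(\mathcal W))$. By Grothendieck--Riemann--Roch,
$$ch(\mathcal W)=\int_Ych(\mathcal E_1)^\vee\,ch(\mathcal E_2)\,ch(\A)^{-1}Td(Y).$$
The class $ch(\mathcal E)$ is $\sigma$-invariant, and $H^*(Y,\Q)^G$ consists of Hodge classes. So the K\"unneth factors of $ch(\mathcal E)$ in $H^*(Z',\Q)$ are Hodge classes.

Resolve $\mathcal E$ by equivariant locally projective $\A$-modules, and pull the resolution back to $Z'\times\tilde C$. There $j\sigma$ is an $\A$-linear involution, with $j$ as in Lemma \ref{l:Az}. Let $\xi$ be the difference of the Chern characters of its two eigenparts. The deck transformation of $\tilde C$ sends $\xi$ to $-\xi$. On $\mathcal Hom_\A$, conjugation by $\sigma$ agrees with conjugation by $j\sigma$. So the Lefschetz--Riemann--Roch formula gives
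$$ch_\sigma(\mathcal W)=\frac12\int_{\tilde C}\xi_1^\vee\,\xi_2\;ch(\A)^{-1}\,Td_\sigma(Y).$$
The even K\"unneth factors of $\xi$ are Hodge classes. The odd ones define morphisms of Hodge structures $\psi_i:V(-i)\to H^{2i+1}(Z',\Q)$, one for each $i\ge0$.

Let $\mathfrak A\subset H^*(Z',\Q)$ be the subalgebra generated by the Hodge classes and the images of the $\psi_i$. We have shown that $ch(W)$, and hence $c_2(W)$, lies in $\mathfrak A\otimes\mathfrak A$. By Step 2, $H^*(Z,\Q)\subset\mathfrak A$.

Now $\mathfrak A^1=\psi_0(V)$, and $\mathfrak A^2$ is spanned by Hodge classes and the image of $\bigwedge^2V$. The proposition follows, because polarizable Hodge structures are semisimple.
\end{proof}

\subsection{Hodge numbers}

\begin{prop}\label{p:num}
Suppose that $M\subset L_{K3}$, or that $N=\Lambda_7'$. If $g=0$, then $q(F)=p_g(F)=0$. If $g>0$, then:
\begin{enumerate}
\item[\rm(1)] exactly $g+r-11$ components of $F$ have $q=g$, and the others have $q=0$;
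\item[\rm(2)] one component has $p_g=\binom g2$, and the others have $p_g=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N=\Lambda_7'$, so that $r=7$ and $g=5$. By Lemma \ref{l:lat}, its proof and Proposition \ref{p:flop}, it suffices to treat one example. Take the variety of lines on a cubic fourfold with an Eckardt point. Its anti-invariant lattice is $\Lambda_7'$ \cite{LPZ}. The fixed locus consists of a cubic surface and the Fano surface of a cubic threefold \cite[\S3]{Be}. The latter has $q=5$ and $p_g=10$, as required.

Let $M\subset L_{K3}$, and apply Lemma \ref{l:model} with $\delta=e$. Let $(\Sigma,\sigma)$ be the K3 surface of type $M$ whose period is the centre of the test disc, marked so that $h$ is ample. Then $h-\epsilon e$ is ample on $\Sigma^{[2]}$. By the Torelli theorem, $(D_1,\iota)\cong(\Sigma^{[2]},\sigma^{[2]})$, and $D=\PP(T\Sigma)$.

Let $C_i$ be the components of $\Sigma^\sigma$. The fixed locus in $D_1$ is the disjoint union of $\Sigma/\sigma$, the surfaces $C_i^{(2)}$, and the products $C_i\times C_j$ with $i<j$. Over $C_i$ the involution acts non-trivially on the fibres of $D$, so it is a reflection on the quadrics. Its fixed locus there is a ruled surface $R_i\to C_i$, which meets $D$ in two disjoint sections. These sections are the diagonal of $C_i^{(2)}$ and the image of $C_i$ in $\Sigma/\sigma$.

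The connected components of the central fibre of $\F$ are therefore the $C_i\times C_j$ and
$$F_*=\Sigma/\sigma\ \cup\ \bigcup_i\bigl(R_i\cup C_i^{(2)}\bigr).$$
The dual graph of $F_*$ is a tree. Restriction to the two double curves gives an isomorphism
$$H^1(\OO_{R_i})\oplus H^1(\OO_{C_i^{(2)}})\to H^1(\OO_{C_i})^{\oplus2}.$$
By the Mayer--Vietoris sequence, $h^1(\OO_{F_*})=0$ and $h^2(\OO_{F_*})=\sum_i\binom{g(C_i)}2$. The numbers $h^i(\OO)$ are constant in a semistable degeneration \cite{St}.

The lattice $M$ has length $a-1$. So, apart from two exceptions, $\Sigma^\sigma$ consists of a curve of genus $g$ and $g+r-11$ rational curves, and the assertions follow. If $\Sigma^\sigma$ is empty, then $(r,g)=(10,1)$ and $q(F)=p_g(F)=0$. If it consists of two elliptic curves, then $(r,g)=(10,2)$ and the only contribution is $(q,p_g)=(2,1)$, from $C_1\times C_2$. The assertions hold in these cases too.
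\end{proof}

\subsection{The curvature equation}

\begin{proof}[Proof of Theorem \ref{t:B}(1)]
We use \eqref{e:sigma}. For a hermitian bundle $E$ of rank $n$, we have $c_1(\bigwedge^2E)=(n-1)c_1(E)$.

\emph{K3 type in Case A.} By Lemma \ref{l:lat} and Proposition \ref{p:flop}, we may take $X=Y^{[2]}$ with the natural involution. Then $F=C^{(2)}\sqcup Y/\sigma$. So $H^{1,0}(F)=(V^{1,0})^{\oplus b_0(C)}$ and $H^{2,0}(F)=\bigwedge^2V^{1,0}$. Since $\chi(C)=t-1$,
$$\smk=2\bigl(b_0(C)-h^{1,0}(C)+1\bigr)\lambda=(t+1)\lambda .$$

\emph{K3 type in Case B, and Prym type.} Here $\dim V=2g$. If $g=0$, both sides vanish by Proposition \ref{p:diag}. Let $g>0$. Work over a small ball on which $V$ is defined, and let $Z$ be a component of $F$.

Suppose that $q(Z)\ne0$. By Propositions \ref{p:diag} and \ref{p:num}, at each generic point there is a Hodge isomorphism $V\to H^1(Z,\Q)$. Similarly, if $p_g(Z)\neq0$, there is a Hodge morphism $\bigwedge^2V\to H^2(Z,\Q)$ which is bijective on the $(2,0)$-parts.

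There are countably many rational linear maps, and each is a Hodge morphism over a closed analytic subset of the ball. By Baire's theorem, the maps above can be chosen to be morphisms of variations of Hodge structure on the whole ball. Hence
$$\smk=2(g+r-11)\lambda-2(g-1)\lambda=(t+1)\lambda .$$

\emph{The lattices $\Lambda_{10}$ and $\Lambda_{11}$.} Here $g=11-r\le1$. Proposition \ref{p:num} gives $q(F)=p_g(F)=0$, so both sides vanish.

\emph{The lattice $\Lambda_1$.} A general $(X,\iota)$ is a double EPW sextic \cite{OG}. Its fixed surface has $H^1(F,\Q)=0$ and $H^2(F,\Q)\cong\bigwedge^2V$, where $\dim V=20$; see \cite[\S2]{DK} and \cite{DM}. So $\smk=-18\lambda$, and $t=-19$.
\end{proof}

\section{The structure of the invariant}

\subsection{Period domains of dimension at least three}

For K3 type and Prym type we have $\rk M_0=r-1$. So the coefficient $(r_0-6)/4$ in Theorem \ref{t:Y} equals $(t+7)/8$.

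\begin{proof}[Proof of Theorem \ref{t:B}(2)]
By Proposition \ref{p:wall}, it remains to show that $c_*=0$. Take $M=U\subset L_{K3}$. Then $N=U^{\oplus2}\oplus E_8^{\oplus2}\oplus\Z e$ is of K3 type. For a root $d\in E_8$, the vector $2d+e\in N$ is a wall class of square $-10$.

By Theorems \ref{t:B}(1) and \ref{t:Y}, the function $u=\log\tmk+(t+1)\log\tau_{M_0}$ is pluriharmonic on $\Omega^\circ$. Its logarithmic coefficient is $0$ along the root hyperplanes and $c_*$ along the other walls. Lemma \ref{l:uni}, applied to $u$ or $-u$, shows that $u$ is constant. Hence $c_*=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A} for $r\le18$]
Let $u$ be the logarithm of the quotient of $\tmk$ by the function in the theorem. It is $\Gamma$-invariant if $\Gamma$ is small enough.

For K3 type and Prym type, $u$ is pluriharmonic where it is defined, by Theorems \ref{t:B}(1) and \ref{t:Y} and Proposition \ref{p:rho}. The same holds for $\Lambda_{10}$, where $t=-1$. It holds for $\Lambda_{11}$, where $t=1$ and $-dd^c\log\|\Phi\|=2\omega$.

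We compare the logarithmic coefficients of the two functions on test discs.
\begin{itemize}
\item For a root of $N$, both are $(t+1)/4$.
\item For a wall class of square $-10$, both are $0$.
\item For Prym type and a root of $N_0$ outside $N$, the function $\tmk$ is smooth. The coefficients of $\log\rho$ and $\log\tau_{M_0}$ are both $-1/4$, so they cancel.
\end{itemize}
By Lemma \ref{l:uni}, $u$ extends to a pluriharmonic function on $\Omega$ for every $r$, and it is constant if $r\le18$.
\end{proof}

\subsection{Period domains of dimension at most two}

If $r=21$, then $\Omega$ is a point and there is nothing to prove. Let $r\in\{19,20\}$, so that $N$ is of K3 type. Let $\Gamma'\subset O^+(N)$ be the group of isometries that extend to $L_2$.

\begin{lem}\label{l:cusp}
The Baily--Borel compactification of $\Gamma'\backslash\Omega$ has exactly one boundary divisor.
\end{lem}

\begin{proof}
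The boundary divisors correspond to the $\Gamma'$-orbits of maximal isotropic sublattices $I\subset N$. The lattice $N$ is one of
$$U^{\oplus2},\quad U(2)^{\oplus2},\quad I_{2,2}(2),\quad I_{2,1}(2),\quad U\oplus U(2),\quad U\oplus I_{1,1}(2),\quad U\oplus\langle2\rangle .$$

First, $O(N)$ is transitive on these sublattices. The first four lattices are rescaled unimodular lattices, for which this is standard. In the last three, $A_N$ has no isotropic subgroup of order $2^{\rk I}$. So $I$ contains a vector of divisibility one, which splits off a copy of $U$. The complement is $\langle2\rangle$, or it has two isotropic lines, which an isometry exchanges.

In each case some $I$ is preserved by the map which is $-1$ on a hyperbolic summand of rank two and $+1$ on its complement. This map acts trivially on $A_N$ and exchanges the two components of $\Omega_N$. So we may ignore the difference between $O(N)$ and $O^+(N)$. By Lemma \ref{l:lat}(2), this settles Case A.

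In Case B, by Lemma \ref{l:lat}(3), it suffices to show that the stabilizer of $I$ is transitive on the classes in $A_N$ with $q_N=-1/2$. There is at most one such class unless $N=I_{2,2}(2)$.

In that case take an orthogonal basis $e_1,\dots,e_4$ of $I_{2,2}$ with squares $1,1,-1,-1$. Let $I$ be spanned by $w_1=e_1+e_3$ and $w_2=e_2+e_4$. In $A_N\cong I_{2,2}/2I_{2,2}$ the classes are $e_3$, $e_4$, $e_3+w_2$ and $e_4+w_1$. The permutation $(e_1e_2)(e_3e_4)$ and the isometry $y\mapsto y+(y,w_1)w_2-(y,w_2)w_1$ of $I_{2,2}$ preserve $I$. Together they act transitively on the four classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A} for $r=19,20$]
We have seen that $u=\log\tmk+(t+1)\log\tau_{M_0}$ is pluriharmonic on $\Omega$.

For $\gamma\in\Gamma'$ we have $\gamma^*\tmk=\tau_{M,\KK'}$ for some chamber $\KK'$. By Proposition \ref{p:flop}, $\gamma^*\tmk/\tmk$ is a positive constant. These constants form a character which is trivial on a subgroup of finite index, so they all equal $1$. Hence $u$ descends to $\Gamma'\backslash\Omega$.

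On very general algebraic discs transversal to the boundary divisor, $u=O(\log|s|)$. This follows from Lemma \ref{l:gen} and \eqref{e:prod}, after a finite base change. As in the proof of Lemma \ref{l:uni}, near a general point of this divisor $u$ is the sum of $c\log|z|^2$ and a pluriharmonic function.

By Lemma \ref{l:cusp} there is only one such coefficient $c$. So $u$ or $-u$ extends to a plurisubharmonic function on the Baily--Borel compactification. Therefore $u$ is constant.
\end{proof}

\subsection{Isotriviality}

\begin{proof}[Proof of Theorem \ref{t:C}]
The form $\lambda$ is semipositive. By Theorem \ref{t:B}(1) and continuity, the smooth function $-(t+1)^{-1}\log\tmk$ on $\mathcal M^\circ_{M,\KK}$ has complex Hessian at least $\frac{t+7}8\,\omega>0$. By the maximum principle, every holomorphic map from a connected compact complex manifold to $\mathcal M^\circ_{M,\KK}$ is constant. A family with constant period map is isotrivial, by the local Torelli theorem.
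\end{proof}

Finally, if $t\le-7$, then $g\ge11-r\ge4$, and Section 4 gives $p_g(F)=\binom g2>0$. So Theorem \ref{t:C} contains every case of \cite[Theorem 0.3]{I1}.

\end{document}
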